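\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SP}{\mathbf{S}}
\newcommand{\PS}{\mathbf{P}}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomogeneity one topological manifolds]{A short proof of the structure theorem for cohomogeneity one topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Galaz-Garc\'ia and Zarei for closed topological manifolds of cohomogeneity one. It assumes neither Mostert's decomposition theorem nor Bredon's classification of homogeneous homology spheres. The decomposition comes from counting the components of a punctured slice. The classification comes from the fixed point sets of elements of prime power order and of the $5$-torsion in a maximal torus.
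\end{abstract}

\maketitle

\section{Main Results}

A continuous action of a compact Lie group on a topological manifold has \emph{cohomogeneity one} when the quotient has dimension one. The study of these actions begins with Mostert \cite{Mo}, whose description of them missed one possibility: a slice may be a cone over the Poincar\'e homology sphere $\PS^3=\SO(3)/\I=\SU(2)/\I^*$. Here $\I$ and $\I^*$ are the icosahedral and binary icosahedral groups. Galaz-Garc\'ia and Zarei found the omission and proved the following theorem \cite[Theorem~A]{GZ}. We write $C(X)$ for the closed cone over $X$.

\begin{theorem}[Galaz-Garc\'ia and Zarei]
\label{T:A}
Let a compact connected Lie group $G$ act continuously, with cohomogeneity one, on a closed connected topological manifold $M$. Then the action has a principal isotropy group $H$, and $M/G$ is a closed interval or a circle.
\begin{itemize}
\item[(1)] In the first case there are closed subgroups $H\subset K^\pm\subset G$ and an equivariant homeomorphism
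\begin{equation}
\label{E:MODEL}
M\approx G\times_{K^-}C(K^-/H)\ \cup_{G/H}\ G\times_{K^+}C(K^+/H),
\end{equation}
and each of $K^\pm/H$ is homeomorphic to a sphere or to $\PS^3$.

Conversely, let $H\subset K^\pm\subset G$ be closed subgroups with each of $K^\pm/H$ homeomorphic to a sphere or to $\PS^3$, and with $\dim G/H\geq 4$ if $\PS^3$ occurs. Then the right-hand side of \eqref{E:MODEL} is a closed topological manifold of cohomogeneity one.
\item[(2)] In the second case $M$ is, as a $G$-space, a bundle over the circle with fiber $G/H$ and structure group $N(H)/H$.
\end{itemize}
\end{theorem}

The proof in \cite{GZ} assembles several substantial results. The principal orbit type is obtained from work of Montgomery, Yang and Zippin (see \cite{MY2}). The orbit space, the decomposition, and the fact that $K^\pm/H$ are homology spheres are taken from \cite{Mo}. The converse is deduced from Edwards' characterization of the polyhedra that are manifolds. Finally, the spaces $K^\pm/H$ are identified by the following theorem of \cite{Br}.

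\begin{theorem}[Bredon]
\label{T:B}
Let $H$ be a closed subgroup of a compact Lie group $K$. If $K/H$ is an integral homology sphere, then it is homeomorphic to a sphere or to $\PS^3$.
\end{theorem}

We know of no other proof of Theorem~\ref{T:A}; later work such as \cite{CGHM} refers to \cite{Mo,GZ}. The treatment in \cite[Ch.~IV, Section~8]{Bredon} concerns locally smooth actions, whose slices are disks by hypothesis. The analogues for Alexandrov and RCD spaces \cite{GS,CNS} require an invariant metric with a curvature bound.

In this article we prove both theorems directly. For Theorem~\ref{T:A} we follow one open arc of orbits to its ends. The slice at an end contains a cone, and local homology in degree one shows that, near the vertex, it contains nothing else. This one observation gives the orbit space, the principal orbit type, the decomposition and the homology of $K^\pm/H$. No theory of singular sets and no triangulation is needed. For Theorem~\ref{T:B} we show that, if $K/H$ is not simply connected, each torus of corank one in $K$ fixes either nothing or a copy of $\PS^3$. The elements of order $5$ then show that this copy is the whole space. No list of simple groups or of transitive actions is needed.

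Beyond basic topology and Lie theory, we quote the slice theorem, Smith's theorem, Borel's dimension formula, Smale's theorem on homotopy spheres, and the Double Suspension Theorem for $\PS^3$. None of these concerns transitive or cohomogeneity one actions. The last is used only in the converse, where it cannot be avoided (Example~\ref{X:DS}), and we do not reprove it.

Both statements are known, and our contribution is the shorter argument. The plan of showing first that $K^\pm/H$ are homology spheres is Mostert's, and the role of double suspension was discovered in \cite{GZ}. Studying an action through the fixed point sets of tori and $p$-groups is the classical method of Smith and Borel \cite{Bo}. We do not claim that the individual steps below have no counterparts in \cite{Mo,Br}.

The article is arranged as follows. In Section~\ref{S:A} we prove Theorem~\ref{T:A}, granting Theorem~\ref{T:B}. Section~\ref{S:TOOLS} states the tools for Theorem~\ref{T:B}, and Section~\ref{S:B} contains its proof.

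\section{Setup and proof of Theorem~\ref{T:A}}
\label{S:A}

\subsection{Notation}
We write $G_x$ for the isotropy group of $x$, $G(x)$ for its orbit, $\pi$ for the orbit map, and $G_0$ for the identity component of $G$. An isotropy group is \emph{principal} if every isotropy group contains a conjugate of it. The open cone over $X$ is $C^\circ(X)$, and $X-x$ means $X\setminus\{x\}$. Homology is singular, with integer coefficients unless otherwise stated. A \emph{homology sphere} is a closed $m$-manifold with the homology of $\SP^m$. We allow $m=0$.

\subsection{Slices}
The following theorem is due to Montgomery and Yang \cite{MY1} and Mostow \cite{Mw}; see \cite[Ch.~II, Sections~4 and~5]{Bredon}.

\begin{thm}[Slice theorem]
Let a compact Lie group $G$ act on a metrizable space $Y$, let $x\in Y$, and put $K=G_x$. There is a $K$-invariant set $S\ni x$, called a \emph{slice}, such that $[g,y]\mapsto gy$ is an open embedding $G\times_K S\to Y$. In particular, $G_y=K_y$ for $y\in S$, and $S/K\to Y/G$ is an open embedding.
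\end{thm}

We use two standard consequences.

\begin{lem}
\label{L:BUNDLE}
Suppose that $Y/G$ is connected and that all isotropy groups have the same dimension and the same number of components. Let $x\in Y$ and $H=G_x$. Then $Y\to Y/G$ is a $G/H$-bundle with structure group $N(H)/H$. If $Y/G$ is an interval, then $Y\approx G/H\times Y/G$ equivariantly over $Y/G$, with $x$ corresponding to $(eH,\pi(x))$.
\end{lem}

\begin{proof}
No isotropy group properly contains another, so each $G_y$ acts trivially on a slice $S$ at $y$. The sets $G\times_{G_y}S=G/G_y\times S$ are therefore equivariant local trivializations, and the orbit type is constant. The equivariant self-maps of $G/H$ form the group $N(H)/H$, which is transitive on the points with isotropy group $H$. Finally, a bundle over an interval is trivial.
\end{proof}

Next, let $Y$ be an $n$-manifold and $d=\dim G/K$. A local section of $G\to G/K$ identifies $S\times\R^d$ with an open subset of $Y$. Hence $S$ is locally path connected, and excision and the K\"unneth formula give
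\begin{equation}
\label{E:LOCAL}
H_j(S,S-x)\cong H_{j+d}(Y,Y-x)\cong
\begin{cases}\Z& \text{if } j=n-d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By excision, the same holds for any open neighborhood of $x$ in $S$.

\subsection{Proof of Theorem~\ref{T:A}}
Let $n=\dim M$. The space $M/G$ is compact, Hausdorff, connected and locally connected. Let $M'$ be the set of points whose isotropy group has least dimension and, subject to this, fewest components. If $x\in M'$, then $G_x$ acts trivially on a slice $S$ at $x$. So $M'$ is open, and $\pi$ maps $S$ homeomorphically onto an open subset of $M'/G$.

\medskip
\noindent\textbf{Step 1. The space $M'/G$ is a $1$-manifold without boundary.}
Let $x\in M'$, let $S$ be a slice at $x$, and put $d=\dim G(x)$. We have $d<n$, since otherwise $G(x)$ would be open and closed, and the action transitive. Also $n=\dim(S\times\R^d)\leq 1+d$. Thus $d=n-1$. (This is immediate if cohomogeneity one is defined by the existence of an orbit of dimension $n-1$.)

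Choose a connected open neighborhood $V$ of $x$ in $S$ such that $V\times\{0\}$ lies in a ball of the manifold $S\times\R^{n-1}$. The inclusion $V\to S$ factors through this ball, so $H_1(V)\to H_1(V,V-x)\cong H_1(S,S-x)$ is zero. By \eqref{E:LOCAL}, $\Z$ injects into $\widetilde H_0(V-x)$, and $V-x$ is disconnected. An arc in $V$ joining two components of $V-x$ contains an open arc $\gamma$ through $x$. By invariance of domain, $\gamma\times\R^{n-1}$ is open in $S\times\R^{n-1}$. Hence $\gamma$ is open in $S$, as required.

\medskip
Fix a component $J$ of $M'/G$ and the isotropy group $H$ of a point over $J$. If $J$ is a circle, it is open and closed in $M/G$. Then $J=M/G$, and Lemma~\ref{L:BUNDLE} gives (2). Otherwise there is a homeomorphism $c\colon(-1,1)\to J$, and Lemma~\ref{L:BUNDLE} gives a lift $s\colon(-1,1)\to M$ of $c$ with $G_{s(t)}=H$ for all $t$. We examine the end $t\to1$; the other end is treated in the same way.

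\medskip
\noindent\textbf{Step 2. The arc has an endpoint.}
Let $q$ be a cluster point of $c(t)$ as $t\to1$. Then $q\notin J$, and so $q\notin M'/G$, because $J$ is closed in $M'/G$. Let $W$ be a connected open neighborhood of $q$ missing $c(0)$, and choose $t>0$ with $c(t)\in W$. If $c(u)\notin W$ for some $u\in(t,1)$, then
\[
W\cap c((0,u))=W\cap c([0,u])
\]
is a nonempty, open and closed subset of $W$ that misses $q$. This is impossible, so $c([t,1))\subset W$. Thus $c$ extends continuously by $c(1)=q$.

\medskip
\noindent\textbf{Step 3. The slice at the endpoint contains a cone.}
Let $S$ be a slice at a point $x$ over $q$, and choose $a\in(0,1)$ with $c([a,1])\subset\pi(S)$. After translating $x$ and $S$ by an element of $G$, we may assume that $s(a)\in S$. Then $K=G_x$ contains $H$, and $K\neq H$ since $x\notin M'$. Put
\[
C=S\cap\pi^{-1}(c([a,1])).
\]
This set is compact, because $S\to S/K$ is proper, and $x$ is its only point over $q$. Lemma~\ref{L:BUNDLE}, applied to the action of $K$ on $C-x$, gives
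\[
C-x\approx K/H\times[a,1),
\]
with $s(a)$ corresponding to $(eH,a)$. Passing to one-point compactifications, we get $C\approx C(K/H)$, with vertex $x$. Redefine $s$ on $[a,1)$ by $s(t)=(eH,t)$, and set $s(1)=x$. The new lift is continuous, and it still has isotropy group $H$ for $t<1$.

\medskip
\noindent\textbf{Step 4. The cone is a neighborhood of its vertex.}
Let $B=K/H\times\{a\}$ be the base of $C$, and let $U$ be the component of $x$ in $S\setminus B$. Then $U$ is open in $S$ and contains $C^\circ=C\setminus B$. The set
\[
C^\circ-x=S\cap\pi^{-1}(c((a,1)))=C\cap(U-x)
\]
is open and closed in $U-x$, so it is a nonempty union of components of $U-x$. We count these using \eqref{E:LOCAL} and the surjection
\[
H_1(U,U-x)\longrightarrow\widetilde H_0(U-x).
\]
Let $d=\dim G/K$. If $d<n-1$, then $U-x$ is connected. If $d=n-1$, then $U-x$ has at most two components. In this case $K/H$ is finite with at least two points, so $C^\circ-x$ already supplies two. In both cases $U=C^\circ$.

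\medskip
\noindent\textbf{Step 5. The decomposition.}
By Step~4,
\[
\widetilde H_{j-1}(K/H)\cong H_j(C^\circ,C^\circ-x)\cong H_j(S,S-x).
\]
Since $\dim K/H=n-d-1$, formula \eqref{E:LOCAL} shows that $K/H$ is a homology sphere. By Theorem~\ref{T:B}, it is a sphere or $\PS^3$.

Step~4 also shows that $c((a,1])=\pi(C^\circ)$ is open in $M/G$. In particular, $c(1)\neq c(-1)$. The same applies at the other end, so the compact arc $c([-1,1])$ is open and equals $M/G$. Put $K^\pm=G_{s(\pm1)}$. The equivariant surjection
\[
G/H\times[-1,1]\to M,\qquad (gH,t)\mapsto g\,s(t),
\]
is a quotient map, by compactness. Its only identifications are the projections $G/H\to G/K^\pm$ at the two ends. The mapping cylinders of these projections are $G\times_{K^\pm}C(K^\pm/H)$. This proves \eqref{E:MODEL}, and shows that $H$ is principal.

\medskip
\noindent\textbf{Step 6. The converse.}
We use one case of the Double Suspension Theorem \cite{Ca,Ed}.

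\begin{thm}[Cannon and Edwards]
\label{T:DS}
The double suspension $\Susp^2\PS^3$ is homeomorphic to $\SP^5$. In particular, its open subset $C^\circ(\PS^3)\times\R$ is a manifold.
\end{thm}

The right-hand side of \eqref{E:MODEL} is a compact connected Hausdorff $G$-space with orbit space $[-1,1]$. It is covered by $G/H\times(-1,1)$ and by open sets of the form $C^\circ(K/H)\times\R^d$, where $K=K^\pm$ and $d=\dim G/K$. If $K/H$ is a sphere, such a set is a Euclidean space. If $K/H\approx\PS^3$, then $d=\dim G/H-3\geq1$, and the set is a manifold by Theorem~\ref{T:DS}.
\hfill$\square$

\begin{example}
\label{X:DS}
Take $G=\SU(2)\times\SO(2)$, $H=\I^*\times1$ and $K^\pm=\SU(2)\times1$. The resulting space is $\Susp\PS^3\times\SP^1$. Thus the converse in Theorem~\ref{T:A} implies that $C^\circ(\PS^3)\times\R$ is a manifold, which is all that we took from Theorem~\ref{T:DS}. Every proof of Theorem~\ref{T:A} must therefore quote or reprove this fact.
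\end{example}

\section{Tools}
\label{S:TOOLS}

From now on all manifolds and actions are smooth. We write $X^B$ for the fixed point set of $B$, and $Z_K(B)$ for the centralizer of $B$ in $K$. For the next two theorems see \cite[Ch.~III, Sections~7 and~10]{Bredon} and \cite[Ch.~XIII, Theorem~2.3]{Bo}, respectively.

\begin{thm}[Smith]
\label{T:SMITH}
Let $B$ act on an integral homology sphere $X$, with $X^B\neq\emptyset$. If $B$ is a finite $p$-group, then $X^B$ is a mod $p$ homology sphere. If $B$ is a torus, then $X^B$ is an integral homology sphere.
\end{thm}

In both cases $X^B$ is a rational homology sphere. In particular, it is connected unless it consists of two points.

\begin{thm}[Borel]
\label{T:BOREL}
If a torus $A$ acts without fixed points on a rational homology sphere $X$, then
\[
\dim X+1=\sum_T(\dim X^T+1),
\]
where $T$ runs over the subtori of codimension one in $A$ with $X^T\neq\emptyset$. In particular, there is such a subtorus.
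\end{thm}

\begin{thm}[Smale \cite{Sm}]
\label{T:SMALE}
A smooth, simply connected homology sphere of dimension $m\geq5$ is homeomorphic to $\SP^m$.
\end{thm}

We also use the following textbook facts about a compact connected Lie group $K$ (see \cite{BtD}). Every element lies in a maximal torus, and all maximal tori are conjugate. Centralizers of tori are connected. The number $\dim K-\rank K$ is even. If $\rank K=1$, then $K$ is a circle, $\SO(3)$ or $\SU(2)$. Up to conjugacy, the only nonsolvable finite subgroups of these three groups are $\I\subset\SO(3)$ and $\I^*\subset\SU(2)$. The last tool is a familiar lemma.

\begin{lem}
\label{L:CENTRALIZER}
Let $K$ act transitively on $X$, and let $B\subset K$ be a closed subgroup. Then the components of $X^B$ are orbits of $Z_K(B)_0$.
\end{lem}

\begin{proof}
For $y\in X^B$, the action gives a $B$-equivariant surjection $\mathfrak k\to T_yX$. By averaging over $B$, it maps $\mathfrak k^B$, the Lie algebra of $Z_K(B)$, onto $(T_yX)^B=T_y(X^B)$. So every orbit of $Z_K(B)_0$ in $X^B$ is open in $X^B$.
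\end{proof}

\section{Proof of Theorem~\ref{T:B}}
\label{S:B}

Put $X=K/H$, $o=eH$ and $m=\dim X$. The theorem is clear for $m\leq2$, so let $m\geq3$. Since $X$ is connected, we may assume that $K$ is connected. Let $K'$ be its commutator subgroup. Then $X\to K/K'H$ is a bundle with connected fiber over a torus, so it is surjective on $H_1$. The torus is therefore a point, and $K'$ is transitive on $X$. Replace $K$ by the universal cover of $K'$, and discard the simple factors that act trivially. Now $K$ is compact and simply connected, it acts with finite kernel, and
\[
\pi_1(X)\cong H/H_0.
\]
This group is perfect, because $H_1(X)=0$.

\medskip
\noindent\textbf{The simply connected case.}
For $m\geq5$ apply Theorem~\ref{T:SMALE}. Let $m=3$ or $4$. Since $\pi_2(X)=H_2(X)=0$, the group $H$ is simply connected, hence semisimple. The isotropy representation of an invariant metric embeds $\mathfrak h$ in $\mathfrak{so}(m)$. If $\mathfrak h=\mathfrak{so}(m)$, then $X$ has constant curvature and is a sphere. Suppose that $\mathfrak h$ is a proper subalgebra, and recall that a compact semisimple Lie algebra of dimension less than $8$ has dimension $0$, $3$ or $6$. For $m=4$ we would get $\dim K=4$ or $7$, which is impossible. For $m=3$ we get $H=1$ and $X=K=\SU(2)\approx\SP^3$.

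\medskip
\noindent\textbf{The non-simply connected case.}
Assume that $H\neq H_0$, and let $r=\rank K$. We prove that $X\approx\PS^3$.

\medskip
\noindent\textbf{Step 1.} \emph{No maximal torus of $K$ has a fixed point in $X$. A maximal torus $T$ of $H$ has dimension $r-1$, and $Z_H(T)\to H/H_0$ is surjective.}

Elements of finite order are dense in any compact Lie group, and each of them is a product of powers of itself that have prime power order. So $H/H_0$ is generated by the images of elements $h\in H$ of prime power order.

Fix such an $h$, and let $F$ be the component of $X^{\langle h\rangle}$ containing $o$. By Theorem~\ref{T:SMITH}, $F$ is a point or a rational homology sphere. Since $K$ is connected, $h$ preserves the orientation of $X$, so $\dim F\equiv m \pmod 2$. Let $A$ be a maximal torus of $K$ containing $h$. It lies in $Z_K(h)_0$, which acts transitively on $F$ by Lemma~\ref{L:CENTRALIZER}. Hence, if a subgroup of $A$ fixes some point of $F$, we may conjugate $A$ in $Z_K(h)_0$ so that this point is $o$, and we still have $h\in A$.

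Suppose that $m$ is even. Then $\chi(F)\neq0$, so $A$ fixes a point of $F$, which we take to be $o$. Thus $h\in A\subset H_0$. As this holds for every such $h$, we get $H=H_0$, contrary to assumption.

So $m$ is odd. Since $m\equiv\rank K-\rank H\pmod 2$, no maximal torus of $K$ has a fixed point in $X$. By Theorem~\ref{T:BOREL}, a subtorus of codimension one in $A$ fixes a point of $F$, which we take to be $o$. This subtorus is a maximal torus of $H$, of dimension $r-1$, and it commutes with $h$. Therefore some $H_0$-conjugate of $h$ lies in $Z_H(T)$. That conjugate has the same image in $H/H_0$ as $h$, and surjectivity follows.

\medskip
\noindent\textbf{Step 2.} \emph{Let $T\subset K$ be a torus of dimension $r-1$ with $X^T\neq\emptyset$, and put $L=Z_K(T)/T$. Then $X^T=L/\Gamma\approx\PS^3$, where $(L,\Gamma)$ is $(\SO(3),\I)$ or $(\SU(2),\I^*)$.}

We may assume that $T$ fixes $o$, so that $T$ is a maximal torus of $H$. The group $L$ is connected of rank one, and $\Gamma=Z_H(T)/T$ is a finite subgroup of it. By Step~1, $\Gamma$ maps onto the nontrivial perfect group $H/H_0$. So $\Gamma$ is not solvable, and $(L,\Gamma)$ is one of the two stated pairs. By Lemma~\ref{L:CENTRALIZER}, $L/\Gamma$ is a component of $X^T$. By Theorem~\ref{T:SMITH}, it is all of $X^T$.

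\medskip
\noindent\textbf{Step 3.} \emph{A maximal torus $A$ of $K$ has exactly one subtorus $T$ of codimension one with $X^T\neq\emptyset$.}

There is at least one, by Step~1. Let $T$ be any of them, and put
\[
E=\{\,g\in A\mid g^5=1\,\}.
\]
In the notation of Step~2, the image of $E$ in $L$ lies in the subgroup of order $5$ of the circle $A/T$. Since $L$ has rank one, all its subgroups of order $5$ are conjugate, and $\Gamma$ contains one of them. Hence $E$ fixes a point $y\in L/\Gamma=X^T$.

No root $\alpha$ of $K$ is trivial on $E$. Indeed, its coroot $\alpha^\vee\colon \mathrm U(1)\to A$ satisfies $\alpha(\alpha^\vee(z))=z^2$, and we may take $z$ of order $5$. It follows that $Z_K(E)_0=A$. By Lemma~\ref{L:CENTRALIZER}, the components of $X^E$ are orbits of $A$, and by Step~1 none of them is a point. Theorem~\ref{T:SMITH} now shows that $X^E$ is the single orbit $A(y)$.

Since $A$ is abelian, the kernel of its action on $X^E$ is $A_y$. We have $T\subset A_y\neq A$, so $T$ is the identity component of this kernel. But $E$ was defined without reference to $T$. Hence $T$ is unique.

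\medskip
The sum in Theorem~\ref{T:BOREL}, for the action of $A$ on $X$, thus has a single term, and
\[
m+1=\dim X^T+1=4.
\]
Therefore $X=X^T\approx\PS^3$. This proves Theorem~\ref{T:B} and completes the proof of Theorem~\ref{T:A}.
\hfill$\square$

\end{document}
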